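\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}

\title{A short proof of tame class field theory for singular varieties,\\ without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geisser and Schmidt proved that the reciprocity map from the first Weil--Suslin homology group of a variety over a finite field to its abelian tame Weil group is surjective. Assuming resolution of singularities, they proved that its kernel is the maximal divisible subgroup. We give a short proof that also removes this assumption. The idea is that a Suslin $1$-cocycle modulo $m$ comes locally from a tame torsor, and that these torsors descend.
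\end{abstract}

\section{Introduction}

A \emph{variety} is a separated scheme of finite type over a field. It need not be reduced or irreducible. The characteristic of the field is denoted by $p$.

\subsection*{Known results}

Class field theory for smooth projective varieties over a finite field is due to Kato and Saito \cite{KaS}. Its tame version for smooth open varieties is due to Schmidt and Spie{\ss} \cite{SS,Sc}. For an arbitrary connected variety $X$ over a finite field, Geisser and Schmidt \cite{GS17} constructed a map
\[
\rec_X\colon H_1^{\WS}(X,\Z)\longrightarrow \Pi_1^{t,\ab}(X)_{\mathrm W}.
\]
We recall the definitions in Section~4. They proved that the target is finitely generated. Their main theorem \cite[Theorem 1.2]{GS17} says that $\rec_X$ is surjective and that its kernel contains the maximal divisible subgroup, with equality if resolution of singularities holds in dimension $\le\dim X+1$.

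Over an algebraically closed field, the corresponding statement compares tame cohomology and Suslin cohomology in degree one, with coefficients $\Z/m$. It is due to Suslin and Voevodsky \cite{SV} for $p\nmid m$, and to Geisser and Schmidt \cite{GS16} for $p\mid m$, again under resolution. The later comparison maps of H\"ubner and Schmidt \cite{HS} also assume resolution. Ghosh and Krishna \cite{GK} removed that assumption from the related Rojtman theorem for open subsets of smooth projective varieties. I know of no proof of the main theorem of \cite{GS17} other than the original one.

\subsection*{What is new}

We prove both statements with no resolution hypothesis.

\begin{main}\label{A}
Let $X$ be a connected variety over a finite field. Then $\Pi_1^{t,\ab}(X)_{\mathrm W}$ is a finitely generated abelian group, $\rec_X$ is surjective, and its kernel is the maximal divisible subgroup of $H_1^{\WS}(X,\Z)$.
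\end{main}

\begin{main}\label{B}
Let $X$ be a variety over an algebraically closed field. For every $m\ge1$, parallel transport gives an isomorphism
\[
\theta\colon H^1_t(X,\Z/m)\xrightarrow{\ \sim\ } H^1_S(X,\Z/m).
\]
\end{main}

The proof in \cite{GS17} constructs blow-up sequences for both theories and compares their boundary maps. It obtains surjectivity from Chebotarev density, and injectivity by showing that two finite groups have the same order. That count rests on the Suslin--Voevodsky comparison theorem when $p\nmid m$. For the $p$-part it rests on the invariance of Suslin homology under smooth compactification, a comparison with Bloch's cycle complex, and the duality theorem of \cite{Ge}.

We use none of these, nor the class field theory of smooth varieties. We construct the inverse of $\theta$ directly. Since Jacobians are divisible, the generic point of a smooth variety is homotopic modulo $m$ to a constant point. Hence every cocycle becomes trivial on a finite cover of a dense open set $U$, and comes from a torsor on $U$ by descent. A linear projection moves a neighbourhood of any other point into $U$. Descent then gives Theorem~\ref{B}, and Theorem~\ref{A} follows by the five lemma. Beyond classical facts about curves, the prime $p$ needs no separate treatment.

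Several ideas are borrowed. Parallel transport comes from \cite{GS16}. The use of divisibility and of proper covers is in the spirit of Suslin's rigidity and of \cite{SV}. Lemma~\ref{diag} is a decomposition of the diagonal as in \cite{BS}. Lemma~\ref{move} is a case of a lemma of Voevodsky \cite[Lecture 11]{MVW}, proved here by the projection method of Chow's moving lemma. The use of the normalization in Lemma~\ref{fg} follows \cite{GS17}. From \cite{GS16,GS17} we take definitions but quote no results.

\subsection*{Notation and standard facts}

Let $k$ be an algebraically closed field and $A$ an abelian group. A \emph{curve} means a smooth connected affine curve over $k$. An \'etale $A$-torsor on a variety $X$ is \emph{tame} if its pull-back along every morphism from a curve is tamely ramified at infinity. The classes of tame torsors form the group $H^1_t(X,A)$. Recall that on a connected normal variety, the connected components of a torsor under a discrete group are finite covers \cite[X]{SGA3}.

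For smooth $S$, the group $\Cor(S,X)$ of finite correspondences is free on the integral closed subschemes of $S\times X$ that are finite and surjective over a component of $S$. The Suslin complex is $C_n(X)=\Cor(\Delta^n,X)$. Its differential is composition with the alternating sum $\partial$ of the face maps. We write $H_n^S(X)$ for its homology and $H^n_S(X,A)$ for the cohomology of $\Hom(C_\bullet(X),A)$. Correspondences between smooth varieties that are $\Aff^1$-homotopic induce chain homotopic maps \cite[Lecture 2]{MVW}.

Besides textbook material and the transfers needed to define $\rec_X$, we use four facts.

\begin{enumerate}
\item[(I)] \emph{Curves.} Let $C$ be a curve and $J_C$ its generalized Jacobian for the reduced divisor at infinity, a semi-abelian variety. Then $H_1^S(C)=0$, and the degree zero part of $H_0^S(C)$ is naturally $J_C(k)$ \cite[Theorem 3.1]{SV}. The groups $J_C(k)[m]$ and $H^1_t(C,\Z/m)$ have the same finite order \cite[V, VI]{Se}. For $p\nmid m$ this order is $m^{2g+\nu-1}$, where $g$ is the genus and $\nu$ the number of points at infinity. For $m$ a power of $p$ it is $m^\sigma$, where $\sigma$ is the $p$-rank.

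\item[(II)] \emph{Descent.} Call $Y\to X$ a \emph{cover} if it is proper and surjective, or if it is the disjoint union of a finite open covering. \'Etale sheaves, and hence $A$-torsors, satisfy effective descent along covers \cite[VIII, 9.4]{SGA4}.

\item[(III)] \emph{Alterations.} Every variety over $k$ has a proper cover by a smooth variety \cite[Theorem 4.1]{dJ}. Under the hypothesis of \cite{GS17}, a resolution would serve equally well.

\item[(IV)] \emph{Katz--Lang finiteness.} For a connected normal variety $Y$ over a finite field $\F$, the kernel of $\pi_1^{t,\ab}(Y)\to\Gal(\bar\F/\F)$ is finite (\cite{KL}; in this form \cite[Theorem 2.8]{KeS}).
\end{enumerate}

\section{Parallel transport}

In this section and the next, all varieties are over $k$.

The map $\rec_X$ is defined using an injective resolution $A\to I^\bullet$ of qfh-sheaves. We fix one, taken over $\F$ when $k=\bar\F$. We only use that $I^\bullet(X)$ computes $H^*_{\text{\'et}}(X,A)$ and that $I^\bullet$ has transfers \cite[\S\S5, 6, 10]{SV}. The latter means that each $u\in\Cor(S,X)$ gives a chain map $u^*\colon I^\bullet(X)\to I^\bullet(S)$. These maps are additive in $u$, are compatible with composition, and extend pull-back along morphisms.

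If $S$ is a curve and $Z\subset S\times X$ is a prime correspondence, then the normalization $C$ of $Z$ is a curve, and
\begin{equation}\label{prime}
Z=h\circ\pi^t .
\end{equation}
Here $h\colon C\to X$ and $\pi\colon C\to S$ are the projections, and $\pi^t\in\Cor(S,C)$ is the transposed graph of the finite map $\pi$.

\begin{lemma}\label{tame}
Pull-back along finite correspondences preserves tameness, and $H^1_t(\Delta^n,A)=0$.
\end{lemma}

\begin{proof}
Tameness is tested on curves, so by \eqref{prime} it suffices to treat $\pi^t$ for a finite map $\pi$ of curves. A tame class on a curve has finite order. Hence it is the sum of a class of order prime to $p$ and a class that extends to the smooth compactification. Conversely, classes of these two kinds are tame. Both kinds are preserved by $(\pi^t)^*$, because $\pi$ extends to a finite map of the compactifications.

A connected finite tame cover of $\Delta^n\cong\Aff^n$ stays connected over a general line, by Bertini's theorem. So it has degree one, by the Hurwitz formula.
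\end{proof}

A cocycle $a\in I^1(X)$ defines the torsor $T$ of local solutions $s\in I^0$ of $ds=a$. Every torsor arises in this way. The isomorphisms between the torsors of $a$ and $a'$ are the translations by those $\varepsilon\in I^0(X)$ with $d\varepsilon=a'-a$.

A \emph{framing} of $T$ is a choice of a point $t(x)$ in the fibre $T_x$ for each $x\in X(k)$, with no continuity required. Equivalently, it is a homomorphism $t\colon C_0(X)\to I^0(\Delta^0)$ with $d\,t(y)=y^*a$ for all $y$.

Let $(T,t)$ be a framed tame torsor and $\gamma\in C_1(X)$. By Lemma~\ref{tame} there is $s\in I^0(\Delta^1)$ with $ds=\gamma^*a$. Put
\begin{equation}\label{coc}
c(T,t)(\gamma)=t(\partial\gamma)-\partial^*s .
\end{equation}
This element is killed by $d$, so it lies in $A$. It does not depend on $s$, which is unique up to a constant. It measures the failure of parallel transport along $\gamma$ to respect the framing.

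If $\gamma=\partial\omega$ with $\omega\in C_2(X)$, write $\omega^*a=d\rho$ and take $s=\partial^*\rho$. Then \eqref{coc} vanishes. So $c(T,t)$ is a Suslin $1$-cocycle. The following properties are immediate from \eqref{coc}.

\begin{enumerate}
\item[(P1)] The cocycle $c(T,t)$ depends only on the isomorphism class of $(T,t)$. It is additive in $(T,t)$, and it commutes with pull-back along morphisms and finite correspondences.
\item[(P2)] A framing of the trivial torsor is a function $f\colon X(k)\to A$, and its cocycle is the coboundary $f\circ\partial$.
\end{enumerate}

Hence $T\mapsto[c(T,t)]$ is a well-defined homomorphism $\theta\colon H^1_t(X,A)\to H^1_S(X,A)$.

\section{Proof of Theorem \ref{B}}

In this section $A=\Z/m$. Call a Suslin $1$-cocycle \emph{algebraic} if it equals $c(T,t)$ for some framed tame torsor. By (P1) and (P2), this holds exactly when its class is in the image of $\theta$.

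\begin{lemma}\label{zero}
The kernel $N(X)$ of the degree map $H_0^S(X)\to\Z[\pi_0(X)]$ is generated by the images of the groups $J_C(k)$, for curves $C\to X$. Consequently $N(X)$ is divisible, and a function $f\colon X(k)\to A$ satisfies $f\circ\partial=0$ if and only if it is locally constant.
\end{lemma}

\begin{proof}
The group $N(X)$ is generated by differences of two points on the same irreducible component. Two such points lie on an irreducible one-dimensional subvariety \cite[\S6]{Mu}, hence in the image of a curve. Now apply (I). The groups $J_C(k)$ are divisible, also by $p$, because $J_C$ is semi-abelian. So every homomorphism $H_0^S(X)\to A$ factors through $\Z[\pi_0(X)]$, which is the last assertion.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
If $c(T,t)=c(T',t')$, then there is a unique isomorphism $T\to T'$ taking $t$ to $t'$. In particular $\theta$ is injective. If $X$ is a curve, then $\theta$ is bijective.
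\end{lemma}

\begin{proof}
By subtraction, it suffices to show that a framing $t$ with $c(T,t)=0$ comes from a unique section of $T$. The pull-back of $T$ to the variety $T$ is canonically trivial. So the pull-back of $t$ is a function $f\colon T(k)\to A$, whose zero set is $\{t(x):x\in X(k)\}$. By (P1) and (P2) we have $f\circ\partial=0$, so $f$ is locally constant. Its zero set therefore defines an open and closed subscheme of $T$ which is finite \'etale of degree one over $X$. This is the required section.

For a curve $C$, the group $H^1_S(C,\Z/m)$ is dual to $H_1(C_\bullet(C)/m)$, which is $J_C(k)[m]$ by (I). So the source and target of the injective map $\theta$ have the same finite order.
\end{proof}

\begin{lemma}[Descent]\label{descent}
Let $g\colon Y\to X$ be a cover and $c$ a $1$-cocycle on $X$. If $g^*c$ is algebraic, then so is $c$.
\end{lemma}

\begin{proof}
Write $g^*c=c(T',t')$. The two pull-backs of $(T',t')$ to $Y\times_XY$ have the same cocycle. By Lemma~\ref{unique} they are uniquely isomorphic as framed torsors, and uniqueness makes this isomorphism a descent datum. By (II), $T'$ descends to a torsor $T$ on $X$. Since $Y(k)\to X(k)$ is surjective and the descent datum respects $t'$, the framing descends to a framing $t$ of $T$.

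Let $h\colon C\to X$ be a morphism from a curve. By Lemma~\ref{unique} we have $h^*c=c(T_C,t_C)$ for a framed tame torsor on $C$. On $C\times_XY$, the pull-backs of $(T_C,t_C)$ and $(T',t')$ have the same cocycle, so they are uniquely isomorphic. By uniqueness this isomorphism descends to $(T_C,t_C)\cong h^*(T,t)$.

It follows that $T$ is tame, and that $c$ and $c(T,t)$ agree after pull-back to any curve. By \eqref{prime}, every generator of $C_1(X)$ is the image of a chain on a curve. Hence $c=c(T,t)$.
\end{proof}

\begin{lemma}[The generic point]\label{diag}
Let $X$ be smooth and connected. There are a dense open $U\subset X$ and a finite surjection $V\to U$ such that $H^1_S(X,\Z/m)\to H^1_S(V,\Z/m)$ is zero.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k(X)$. Let $\eta\in X(\Omega)$ be the generic point, and choose $x_0\in X(k)$. Lemma~\ref{zero}, applied to the connected variety $X_\Omega$ over $\Omega$, gives
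\[
[\eta]-[x_0]=mz+\partial\gamma,\qquad z\in C_0(X_\Omega),\quad \gamma\in C_1(X_\Omega).
\]
The components of $z$ and $\gamma$ are defined over a finite extension $L$ of $k(X)$. Let $V$ be the normalization in $L$ of a dense open $U\subset X$, and let $g\colon V\to X$ be the natural map. If $U$ is small enough, then $V$ is smooth, and $z$ and $\gamma$ spread out to $\tilde z\in\Cor(V,X)$ and $\tilde\gamma\in\Cor(V\times\Delta^1,X)$.

A correspondence from $V$ is determined by its geometric generic fibre. So $\tilde\gamma$ is an $\Aff^1$-homotopy between $g$ and $x_0+m\tilde z$. The constant map $x_0$ acts as zero on $H^1_S(-,\Z/m)$, and so does $m\tilde z$. Hence $g^*=0$.
\end{proof}

\begin{lemma}[Moving]\label{move}
Let $X$ be smooth, connected and affine, $U\subset X$ a dense open subset, and $x\in X(k)$. Then $x$ has an open neighbourhood $U'$ such that the inclusion $U'\to X$ is $\Aff^1$-homotopic to an element of $\Cor(U',U)\subset\Cor(U',X)$.
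\end{lemma}

\begin{proof}
Let $r=\dim X$; we may assume $r\ge1$. Embed $X$ as a closed subvariety of $\Aff^n$ with $x=0$. Consider three subsets of $\PP^{n-1}$: the points at infinity of $X$, the tangent directions of $X$ at $0$, and the directions of the nonzero points of $X\setminus U$. Each has dimension less than $r$, so a general linear subspace of codimension $r$ misses all three. The corresponding linear projection $\pi\colon X\to\Aff^r$ is finite, is \'etale at $x$, and satisfies $\pi^{-1}(0)\setminus\{x\}\subset U$. It is flat, since both varieties are smooth of dimension $r$.

The correspondence $\pi^t\circ\pi$ is the cycle of $X\times_{\Aff^r}X$. As $\pi$ is \'etale at $x$, this scheme coincides with the diagonal near $(x,x)$. So
\[
\pi^t\circ\pi=\mathrm{id}_X+R,
\]
where the support of $R$ does not contain $(x,x)$. The fibre of this support over $x$ therefore lies in $U$. Since the support is finite over $X$, we get $R|_{U'}\in\Cor(U',U)$ for some neighbourhood $U'$ of $x$.

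Choose $b\in\Aff^r(k)$ outside $\pi(X\setminus U)$. The map $\pi$ is linearly homotopic to the constant map $b$. Hence the inclusion of $U'$ is homotopic to $(\pi^t\circ b-R)|_{U'}$, which lies in $\Cor(U',U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma~\ref{unique}, it remains to show that every $1$-cocycle $c$ on $X$ is algebraic. By (III) and Lemma~\ref{descent}, we may assume that $X$ is smooth, and then that it is connected and affine. Take $V\to U$ as in Lemma~\ref{diag}. The pull-back of $c$ to $V$ is a coboundary, so $c|_U$ is algebraic by Lemma~\ref{descent}. By Lemma~\ref{move}, near any point of $X$ the class of $c$ is the pull-back of the class of $c|_U$ along a finite correspondence. By (P1), $c$ is therefore algebraic on an open covering of $X$. By Lemma~\ref{descent} it is algebraic.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $X$ be a connected variety over a finite field $\F$. Put $k=\bar\F$ and $\bar X=X\otimes_\F k$. Let $F\in\Gal(k/\F)$ be the Frobenius and $G\cong\Z$ the group it generates. A torsor on $X$ is tame if its base change to $\bar X$ is tame.

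\subsection*{The Weil group}

A \emph{Weil torsor} is an $A$-torsor $T$ on $\bar X$ together with an isomorphism $F^*T\cong T$. The tame ones are classified by the group $H^1_{\mathrm W,t}(X,A)$. Its elements are the pairs
\[
(\alpha,\beta)\in I^1(\bar X)\oplus I^0(\bar X),\qquad d\alpha=0,\quad [\alpha]\text{ tame},\quad d\beta=\alpha-F^*\alpha,
\]
modulo the pairs $(d\varepsilon,\varepsilon-F^*\varepsilon)$.

The enlarged tame fundamental group is the pro-system of the discrete groups $\Gamma_i$ of the connected pointed tame torsors $P_i\to X$; see \cite[X, \S6]{SGA3}. Let $\F_i$ be the finite field of constants of $P_i$, and put $W_i=\Gamma_i\times_{\Gal(\F_i/\F)}G$. By definition,
\[
\Pi=\Pi_1^{t,\ab}(X)_{\mathrm W}=(W_i^{\ab})_i .
\]

The group $\Gamma_i\times G$ permutes the components of $P_i\otimes k$ transitively, and $W_i$ is the stabilizer of the base component. The transition maps $W_j\to W_i$ are surjective, since $\ker(\Gamma_j\to\Gamma_i)$ is transitive on the components above a given one. By Galois descent, $\Hom(W_i,A)$ classifies the Weil torsors whose underlying torsor becomes trivial on $P_i\otimes k$. Every tame torsor on $\bar X$ becomes trivial on some $P_i\otimes k$: it is defined over a finite extension of $\F$, and one takes a component of the product of its conjugates. This gives the usual identification
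\begin{equation}\label{rep}
\Hom(\Pi,A)=H^1_{\mathrm W,t}(X,A).
\end{equation}
The underlying torsor of a character is trivial exactly when the character kills $\ker(\Pi\to G)$.

\begin{lemma}\label{fg}
The pro-group $\Pi$ is a constant, finitely generated abelian group.
\end{lemma}

\begin{proof}
Let $Y=\coprod Y_j$ be the normalization of $X_{\mathrm{red}}$. By (IV), the group
\[
\Phi=\bigoplus_j\ker\bigl(\Pi_1^{t,\ab}(Y_j)_{\mathrm W}\to G\bigr)
\]
is finite. The cokernel of $\Phi\to\Pi$ classifies the tame Weil torsors whose underlying torsor is trivial on $\bar Y$.

Ignore tameness for a moment. By (II), such Weil torsors are the $G$-equivariant $A$-torsors on the simplicial set $\pi_0(\bar Y\times_{\bar X}\dots\times_{\bar X}\bar Y)$. So they are classified by $\Hom(\Lambda',A)$, where $\Lambda'$ is the first homology of the mapping torus of $F$ on this simplicial set. The simplicial set is finite in each degree, so $\Lambda'$ is finitely generated. A character of $\Lambda'$ is tame if and only if it kills the images of the wild inertia groups of all curves $C\to\bar X$. Hence the cokernel of $\Phi\to\Pi$ is a quotient group $\Lambda$ of $\Lambda'$.

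As the transition maps are surjective, the cokernels of $\Phi\to W_i^{\ab}$ equal $\Lambda$ for large $i$. The images of these maps also stabilize, because $\Phi$ is finite. So the groups $W_i^{\ab}$ stabilize and are finitely generated.
\end{proof}

\subsection*{The reciprocity map}

Frobenius acts on $C_\bullet(\bar X)$ by $\varphi z=F^{-1}zF$, so that $(\varphi z)^*F^*=F^*z^*$. Weil--Suslin homology $H_n^{\WS}(X,\Z)$ is the homology of the cone $K$ of $1-\varphi$:
\[
K_n=C_n(\bar X)\oplus C_{n-1}(\bar X),\qquad D(x,y)=(\partial x+y-\varphi y,\,-\partial y).
\]
We write $H=H_1(K)=H_1^{\WS}(X,\Z)$.

Let $(\alpha,\beta)$ be as above and $(x,y)\in K_1$. Choose $s\in I^0(\Delta^1)$ and $\tau\in I^0(\Delta^0)$ with $ds=x^*F^*\alpha$ and $d\tau=y^*\alpha$, and put
\[
E(x,y)=F^*\tau-\tau-\partial^*s+y^*\beta\ \in I^0(\Delta^0).
\]
This does not depend on $s$ and $\tau$, which are unique up to constants. Applying $d$ gives
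\begin{equation}\label{dE}
dE(x,y)=-D(x,y)^*F^*\alpha .
\end{equation}
So $E$ takes values in $A$ on cycles. It induces the pairing $H\times H^1_{\mathrm W,t}(X,A)\to A$ of \cite[\S5]{GS17}. To see that the pairing is well defined, note that $E=0$ in the following three cases.
\begin{itemize}
\item For $(x,y)=(\partial\omega,0)$, write $\omega^*F^*\alpha=d\rho$ and take $s=\partial^*\rho$, $\tau=0$.
\item For $(x,y)=(v-\varphi v,-\partial v)$, write $v^*\alpha=d\rho$ and take $s=\rho-F^*\rho-v^*\beta$, $\tau=-\partial^*\rho$.
\item For a cycle $(x,y)$ and $(\alpha,\beta)=(d\varepsilon,\varepsilon-F^*\varepsilon)$, take $s=x^*F^*\varepsilon$, $\tau=y^*\varepsilon$.
\end{itemize}
By \eqref{rep}, the pairing gives maps $\Hom(\Pi,A)\to\Hom(H,A)$, natural in $A$. By definition, $\rec_X\colon H\to\Pi$ is the homomorphism that induces them.

\begin{lemma}\label{modm}
For every $m\ge1$, the map $\rec_X^*\colon\Hom(\Pi,\Z/m)\to\Hom(H,\Z/m)$ is bijective.
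\end{lemma}

\begin{proof}
We first show that $H_0(K)=H_0^S(\bar X)_G$ is $\Z$. Any curve $C\to\bar X$ is defined over an extension of $\F$ of some finite degree $n$. By Lang's theorem, $1-\varphi^n$ is surjective on $J_C(k)$. Since $1-\varphi$ divides $1-\varphi^n$, Lemma~\ref{zero} gives $N(\bar X)_G=0$. Hence $H_0(K)=\Z[\pi_0(\bar X)]_G=\Z$.

Let $A=\Z/m$. As $K$ is a complex of free abelian groups and $H_0(K)$ is free, restriction to cycles identifies $H^1(\Hom(K,A))$ with $\Hom(H,A)$. The exact sequences of the two cones give the rows of the diagram
\[
\minCDarrowwidth14pt
\begin{CD}
0@>>>H^0_{\text{\'et}}(\bar X,A)_G@>>>H^1_{\mathrm W,t}(X,A)@>>>H^1_t(\bar X,A)^G@>>>0\\
@. @VVV @VV{\rec_X^*}V @VV{\theta}V\\
0@>>>H^0_S(\bar X,A)_G@>>>H^1(\Hom(K,A))@>>>H^1_S(\bar X,A)^G@>>>0.
\end{CD}
\]
The left vertical map views a locally constant function as a $0$-cocycle. This map and $\theta$ commute with Frobenius by transport of structure. So the outer vertical maps are isomorphisms, by Lemma~\ref{zero} and Theorem~\ref{B}.

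It remains to check that the diagram commutes. Given $(\alpha,\beta)$, let $T$ be the torsor of $F^*\alpha$ and choose a framing $t$ of it. By \eqref{dE},
\[
\psi(x,y)=E(x,y)+t(D(x,y))
\]
is a homomorphism $K_1\to A$. It agrees with $E$ on cycles, so it is a cocycle representing $\rec_X^*(\alpha,\beta)$. We have $\psi(x,0)=t(\partial x)-\partial^*s=c(T,t)(x)$, and $[F^*\alpha]=[\alpha]$. So the right square commutes. If $\alpha=0$, we may take $t=0$, and then $\psi(x,y)=y^*\beta$. So the left square commutes. The five lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma~\ref{fg}, $\Pi$ is finitely generated, hence so is the cokernel of $\rec_X$. By Lemma~\ref{modm}, this cokernel has no nonzero homomorphism to any $\Z/m$. So $\rec_X$ is surjective.

A finitely generated abelian group has no nonzero divisible subgroup. So every divisible subgroup of $H$ lies in $\ker(\rec_X)$.

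Finally, we show that $\ker(\rec_X)$ is divisible. Let $h$ lie in it. By Lemma~\ref{modm}, every homomorphism $H\to\Z/n$ kills $h$, so $h\in nH$ for all $n\ge1$. Let $e\ge1$ annihilate the torsion subgroup of $\Pi$. Given $m\ge1$, write $h=me\,h'$. Then $\rec_X(h')$ is torsion, so $eh'\in\ker(\rec_X)$, and $h=m(eh')$. Thus $\ker(\rec_X)$ is the maximal divisible subgroup of $H$.
\end{proof}

In particular, $H/m\cong\Pi/m$ for all $m$. So the isomorphism of profinite completions $H_1^{\WS}(X,\Z)^\wedge\cong\pi_1^{t,\ab}(X)$ of \cite{GS17} also holds without resolution of singularities.

\end{document}
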